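# Convexity of the SM lifetime map with gravity and a tower of new interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of the electroweak vacuum in the presence of nonrenormalisable Higgs couplings has been mapped numerically, for two operators at a time. We determine the structure of this map for any number of operators and to all orders in the gravitational backreaction. For a Minkowski false vacuum, we prove that the inverse of the least $O(4)$ bounce action $B$ is a supremum of linear functionals of the potential. Hence $1/B$ is convex and subadditive, the long-lived region of coupling space is convex, and each bounce excludes a half-space of couplings. We fix the effect of every operator $-\phi^k/(k!M^{k-4})$, $k\ge6$, within a factor $27/16$, and find it exactly as $k\to\infty$. Towers with bounded couplings change $1/B$ by a bounded amount if and only if $M>M_P/\sqrt6$, where $M_P$ is the reduced Planck mass. If $M\ge M_P$ and the quartic coupling stays above $-0.015$, every tower with couplings above $-1$ has $B>830$, even when the potential is unbounded from below.

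## 1. Introduction

For the measured Higgs and top masses the Standard Model vacuum appears to be metastable [1]. Its decay probes fields close to the Planck scale, so its lifetime is sensitive to interactions which no collider can reach.

Branchina and Messina [2] showed that Planck suppressed operators can shorten the lifetime drastically. Lalak, Lewicki and Olszewski [3,4] mapped the effect of $\lambda_6\phi^6/(6!M^2)$ and $\lambda_8\phi^8/(8!M^4)$ in flat space, and found that destabilisation is generic for $|\lambda_6|,|\lambda_8|\le1$. Later work solved the Coleman–De Luccia equations [5] numerically and found that gravity weakens the effect without removing it [6,7]. These maps are computed point by point for a truncated potential, and the truncation has been questioned [8].

Analytically, several bounds on the action are known [9]. The closest general results are those of Espinosa. His tunnelling potential method [10] shows that the action grows when the potential is raised or gravity is made stronger [11]. Such monotonicity does not say how the effects of different operators combine, or how much the omitted ones can matter.

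This note answers both questions. In flat space one could use the reduced problem of Coleman, Glaser and Martin [12] (see also [13]), which expresses $1/B$ as the maximum of a functional linear in the potential. With gravity the obvious analogues fail. The Euclidean action is indefinite, and eliminating the lapse gives a kinetic term whose sign depends on the potential [14]. The functional of [10] is positive, but nonlinear in the potential. We show that a suitable radial coordinate restores the flat space structure exactly, with a new positive kinetic functional. To our knowledge this formula, the resulting convexity and the bounds on operator towers are new.

We derive the formula first. We then apply it to the phase diagram and to the suppression scale.

## 2. Tunnelling rate with gravity

We set $M_P=(8\pi G)^{-1/2}=1$. The field $\phi$ may have any finite number of components. It is canonically normalised, with the field renormalisation absorbed as in [4]. We call a $C^2$ potential *admissible* if $V(0)=0$ and, for some constants $C$ and $0<c<\sqrt{3/2}$,

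$$V\ge-C|\phi|^5\quad\text{for }|\phi|\le1,\qquad |\nabla V|\le Ce^{c|\phi|}\quad\text{everywhere}.\tag{2.1}$$

The first condition holds whenever the origin is a local minimum. The second allows polynomial growth of either sign. Positive combinations of admissible potentials are admissible.

For the metric $ds^2+\rho(s)^2d\Omega_3^2$ the equations of motion are

$$\ddot\phi+3\frac{\dot\rho}{\rho}\dot\phi=\nabla V,\qquad \dot\rho^2=1+\frac{\rho^2}{3}U,\qquad \ddot\rho=-\frac\rho3(\dot\phi^2+V),\tag{2.2}$$

where $U=\frac12\dot\phi^2-V$. A *bounce* is a solution on $0\le s<\infty$ with $\phi\not\equiv0$ and a regular centre, $\rho(0)=\dot\phi(0)=0$. We require $\rho>0$ for $s>0$, the limits $\phi\to0$ and $\dot\rho\to1$ at infinity, and $\int\rho^3(\dot\phi^2+|V|)\,ds<\infty$. Its action relative to flat space has the usual on-shell value $-2\pi^2\int\rho^3V\,ds$.

Let $B[V]$ be the infimum of these actions, with $B=\infty$ if there is no bounce. We work with

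$$\Lambda[V]=\frac{8\pi^2}{3B[V]}.$$

This is the magnitude of the negative quartic coupling which would give the same action in flat space.

On the ellipsoid $\mathcal D=\{(n,u):\ \frac12|u|^2\le4n-3n^2\}$, where $0\le n\le\frac43$, define

$$\ell(n,u)=4-4\left[n^2\left(4n-3n^2-\tfrac12|u|^2\right)\right]^{1/4}.$$

A *trial configuration* consists of a measurable $n(r)$ and a locally Lipschitz $\phi(r)$ on $0<r<\infty$. With $u=r\,d\phi/dr$, we require $\phi(\infty)=0$, $(n,u)\in\mathcal D$ almost everywhere, and

$$0<K\equiv\int_0^\infty\ell(n,u)\,r\,dr<\infty .$$

For a function $f$ of the field put

$$\langle f\rangle=\frac{16}{3K^2}\int_0^\infty f(\phi)\,n\,r^3dr .\tag{2.3}$$

This is invariant under dilations of $r$. Neither the trial configurations nor $K$ depend on the potential.

**Theorem 1.** *For every admissible potential,*

$$\Lambda[V]=\sup\,\langle-V\rangle<\infty,\tag{2.4}$$

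*where the supremum runs over all trial configurations. If it is positive, it is attained by a bounce. Every bounce of every admissible potential, with action $B_0$, defines a trial configuration for which*

$$\langle f\rangle=\frac{8\pi^2}{3B_0^2}\int f(\phi)\sqrt g\,d^4x .\tag{2.5}$$

In the proof we write $W=-\int V(\phi)\,nr^3dr$.

### 2.1 Two inequalities

For a number $Z>0$ and a vector $p$ let

$$E(Z,p)=3Z-3Z^{-1/3}-\frac{|p|^2}{2Z}.$$

Then everywhere on $\mathcal D$

$$\ell(n,u)\ \ge\ 4(1-Z)+p\cdot u+nE(Z,p),\tag{2.6}$$

with equality at exactly one point,

$$u=\frac{np}{Z},\qquad \frac4n=3+Z^{-4/3}+\frac{|p|^2}{2Z^2}=\frac{\partial E}{\partial Z}.\tag{2.7}$$

To see this for $n>0$, put $\Delta=4-3n-|u|^2/(2n)\ge0$. The difference of the two sides of (2.6) is

$$\frac{Z}{2n}\Big|u-\frac{np}{Z}\Big|^2+\Big[Z\Delta+3nZ^{-1/3}-4(n^3\Delta)^{1/4}\Big].$$

The bracket is nonnegative by the inequality of arithmetic and geometric means, and vanishes only for $\Delta=nZ^{-4/3}$. For $n=0$ the difference is $4Z>0$.

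Every interior point of $\mathcal D$ has the form (2.7), so the continuous function $\ell$ is convex. Taking $Z=1$ shows that $\ell\ge0$, and that $\ell\ge|u|^2/(2n)$ for $n>0$.

The second inequality limits the growth of the field. With $\theta=\sqrt{2/3}\,|\phi|$, every trial configuration obeys

$$2r^2\left(\cosh^{3/2}\theta(r)-1\right)\le K.\tag{2.8}$$

Indeed, for $Z=\cosh^{3/2}\theta$ and $p=-2\nabla_\phi Z$ one has $E=0$, and (2.6) becomes

$$r\ell\ge-\frac{d}{dr}\left[2r^2(Z-1)\right].\tag{2.9}$$

The same holds with $|\phi|$ replaced by $\max(|\phi|-\delta,0)$, and then $Z=1$ at large $r$. Integrating from $r$ to infinity and letting $\delta\to0$ gives (2.8).

In particular $|\phi|\le\sqrt K/r$. Together with (2.1), inequality (2.8) gives

$$|V|+|\nabla V|\le C'r^{\sigma-2}\quad(r\le1),\qquad -V\le C'r^{-5}\quad(r\ge1).\tag{2.10}$$

Here $\sigma=2-c\sqrt{8/3}>0$, and $C'$ depends only on $V$ and $K$. The supremum in (2.4) is therefore finite. It is nonnegative because $\phi=0$, with $n\ne1$ on a bounded interval, is a trial configuration.

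### 2.2 Every bounce is a trial configuration

On a bounce, $H=\dot\rho/\rho$ obeys $\dot H=-\rho^{-2}-\frac12\dot\phi^2<0$ and tends to zero. Hence $\dot\rho>0$, and we can define

$$r^4=\frac{\rho^4}{\dot\rho},\qquad nr^3dr=\rho^3ds,\qquad Z=\dot\rho^{3/2},\qquad r^2p=\rho^3\dot\phi .\tag{2.11}$$

By (2.2),

$$\frac{d(r^4)}{ds}=\rho^3\left(3+\frac1{\dot\rho^2}+\frac{\rho^2\dot\phi^2}{2\dot\rho^2}\right).$$

So $r$ increases from $0$ to $\infty$, and (2.7) holds. The field equation and the constraint become

$$\frac{d}{dr}(r^2p)=nr^3\nabla V,\qquad E(Z,p)=-r^2V.\tag{2.12}$$

Differentiating the constraint, and using only (2.7) and (2.12), we get

$$2r\frac{dZ}{dr}=-p\cdot u-nr^2V=12Z(n-1).\tag{2.13}$$

Equality in (2.6) reads $\ell=4(1-Z)+p\cdot u-nr^2V$. Combining this with (2.13) gives the virial identity

$$\frac{d}{dr}\left[2r^2(1-Z)\right]=r\ell+2nr^3V.\tag{2.14}$$

The function $3\rho|\dot\rho^2-1|=\rho^3|U|$ is integrable and $\rho\sim s$. Thus $r^2(1-Z)\to0$ along some sequence $r\to\infty$. Integrating (2.14) gives $K=2W$, and shows that the limit holds without passing to a sequence.

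Since $\phi\not\equiv0$, we have $K>0$. The action is $B_0=2\pi^2W=\pi^2K$, which proves (2.5). In particular $\langle-V\rangle=8\pi^2/(3B_0)>0$, so $\Lambda[V]\le\sup\langle-V\rangle$. This settles (2.4) when the supremum vanishes.

### 2.3 The best trial configuration is a bounce

Suppose now that $m=\sup W/K^2>0$.

*Existence.* Take a maximising sequence and dilate it to $K=1$. By (2.8) and the boundedness of $\mathcal D$, the fields are uniformly bounded and uniformly Lipschitz on each interval $[1/L,L]$. Along a subsequence they converge locally uniformly, and $(n,u)$ converges weak-$*$ in $L^\infty$. The limit obeys $|\phi|\le1/r$. By convexity of $\mathcal D$ and $\ell$, it has $(n,u)\in\mathcal D$ and $K\le1$.

The contribution of $[1/L,L]$ to $W$ converges. By (2.10), the remainder has an upper bound which tends to zero as $L\to\infty$, uniformly along the sequence. Hence the limit has $W\ge m$. It follows that $\phi\not\equiv0$ and $K>0$, so the limit is a maximiser. We dilate it so that $K=2W$, which means $2mK=1$.

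*Equations of motion.* We use a convex variation, as in Pontryagin's maximum principle. Define $p$ by

$$r^2p=\int_0^rn\,\nabla V\,r'^3dr'.$$

As a function of $Z$, $E$ increases strictly from $-\infty$ to $+\infty$. The constraint in (2.12) therefore defines a unique continuous $Z(r)>0$.

Let $(\tilde n,\tilde u)$ be given by (2.7) on a compact interval $I\subset(0,\infty)$, and equal $(n,u)$ elsewhere. Consider the configurations $(1-\alpha)(n,u)+\alpha(\tilde n,\tilde u)$ for small $\alpha>0$. The field changes by $-\alpha\int_r^\infty(\tilde u-u)\,dr'/r'$, which is bounded and vanishes at large $r$. Convexity of $\ell$, and dominated convergence based on (2.1) and (2.8), give

$$K_\alpha\le K+\alpha\,\delta K,\qquad W_\alpha=W+\alpha\,\delta W+o(\alpha).$$

After exchanging the order of integration in $\delta W$,

$$\delta K=\int_I(\tilde\ell-\ell)\,r\,dr,\qquad \delta W=\int_I\left[p\cdot(\tilde u-u)+(\tilde n-n)E\right]r\,dr .$$

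From $W_\alpha\le mK_\alpha^2$ we obtain $\delta W\le\delta K$, that is,

$$\int_I(\ell-p\cdot u-nE)\,r\,dr\le\int_I4(1-Z)\,r\,dr .$$

So equality holds in (2.6) almost everywhere, and $(n,u)$ satisfies (2.7). Then $n$ and $u$ are continuous, $\phi$, $p$ and $Z$ are $C^1$, and (2.12)–(2.14) hold.

*Boundary conditions.* Near $r=0$, (2.10) shows that $p$ and $r^2V$ are $O(r^\sigma)$. Hence $Z\to1$, $n\to1$ and $u=O(r^\sigma)$. The field has a finite limit, and consequently $p=O(r^2)$. At infinity, (2.14) and $K=2W$ give $Z\to1$.

Put $\rho=rZ^{1/6}$ and $ds=nZ^{-1/2}dr$. By (2.13), $d\rho/dr=nZ^{1/6}$, so $\dot\rho=Z^{2/3}$. All the relations (2.11) follow. Equations (2.12) become the first two of (2.2), and the third follows by differentiation because $\dot\rho>0$.

The integral of $\rho^3|V|$ converges by (2.10) and the finiteness of $W$. Finally,

$$\int\rho^3\dot\phi^2ds=\int Z\,\frac{|u|^2}{n}\,r\,dr\le2K\sup Z<\infty .$$

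The maximiser is a bounce, and Theorem 1 is proved. ∎

## 3. New interactions and the shape of the phase diagram

### 3.1 Convexity

Since $\langle-V\rangle$ is linear in $V$, the following is immediate from Theorem 1.

**Theorem 2.** *For admissible potentials and $\alpha_1,\alpha_2\ge0$,*

$$\frac1{B[\alpha_1V_1+\alpha_2V_2]}\le\frac{\alpha_1}{B[V_1]}+\frac{\alpha_2}{B[V_2]}.\tag{3.1}$$

*If $(\phi_0,g_0)$ is a bounce of some admissible potential, with action $B_0$, then every admissible $V$ satisfies*

$$\frac1{B[V]}\ge-\frac1{B_0^2}\int V(\phi_0)\sqrt{g_0}\,d^4x .\tag{3.2}$$

Thus, for couplings which enter the potential linearly, every region $B\ge B_*$ is convex. So is the region with no bounce at all. Finitely many long-lived points certify their whole convex hull, and no pocket of instability can hide between them.

By (3.2), one computed bounce excludes a half-space of couplings, including couplings absent from the original computation. By (3.1), adding a potential which has no bounce never lowers the action, even if that potential is negative somewhere and is stabilised only by gravity.

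The growth condition in (2.1) can be dropped for potentials with $\phi\cdot\nabla V>0$ outside a common ball. At a maximum of $|\phi|$ one has $0\ge\Box|\phi|^2\ge2\phi\cdot\nabla V$, so no bounce leaves that ball. We may then compose the potentials with a smooth, strictly increasing radial contraction onto a larger ball, equal to the identity on the original one. This is linear in $V$, makes the gradient bounded, and preserves the bounces.

The last remark covers a nonminimal coupling $\xi\ge0$ of the Higgs field $h$, when the highest operator has a positive coefficient. The Einstein frame potential $V/(1+\xi h^2)^2$ is linear in the couplings, so the map is convex at each fixed $\xi$. From now on we take one minimally coupled field.

### 3.2 The weight of a single operator

Put $t=\sqrt6\,|\phi|=3\theta$. For integers $k\ge6$ define

$$w_k=\Lambda\left[-\frac{t^k}{k!}\right],\qquad m_k=\frac{16}{9}\sum_{j\ge0}\binom{j+2}{2}\left(\frac{3}{3+2j}\right)^{k+1}.$$

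For example $m_6\simeq1.97$ and $m_8\simeq1.84$. In flat space the supremum corresponding to $w_k$ is infinite, as one sees by scaling up the amplitude of the field. Gravity makes it finite and almost independent of $k$.

**Theorem 3.** *The sequence $w_k$ is nonincreasing, and*

$$\frac{16}{9}<m_k\le w_k\le3,\qquad\lim_{k\to\infty}w_k=\frac{16}{9}.\tag{3.3}$$

*Lower bound.* We use Vilenkin's singular solution for a free field [15], purely as a trial configuration. In our variables it is

$$r^4=\frac1{\sinh^2\theta\cosh\theta},\qquad n=\frac{2\cosh^2\theta}{3\cosh^2\theta-1}.$$

One finds $r\,d\theta/dr=-2n\tanh\theta$. So (2.7) holds for the $Z$ and $p$ used in (2.9), and (2.9) is an equality. This gives $K=\lim_{r\to0}2r^2(Z-1)=2$. Also $nr^3dr=|d\theta|/(2\sinh^3\theta)$. Hence, for every admissible potential,

$$\Lambda[V]\ge-\frac23\int_0^\infty\frac{V(\sqrt{3/2}\,\theta)}{\sinh^3\theta}\,d\theta .\tag{3.4}$$

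The expansion $\sinh^{-3}\theta=8\sum_j\binom{j+2}2e^{-(3+2j)\theta}$ gives $w_k\ge m_k$. By Theorem 1, each of these potentials has a least action bounce.

*Monotonicity.* Equations (2.2) imply

$$\frac{d}{ds}(\rho^2\dot\rho)=2\rho-\rho^3V,\qquad\frac{d}{ds}(\rho^6U)=-6\rho^5\dot\rho\,V.\tag{3.5}$$

Take the least action bounce of $V=-t^{k+1}/(k+1)!$, and put $A_j(s)=\int_0^s\rho^3\,(t^j/j!)\,ds'$. The first identity gives $\rho^2\dot\rho\ge A_{k+1}$. The second then gives $\rho^6U\ge3A_{k+1}^2$. The field equation gives $|\rho^3\dot\phi|\le\sqrt6A_k$. Therefore

$$3A_{k+1}^2\le\rho^6U\le3A_k^2+\rho^6|V|.$$

The last term vanishes at infinity, because $\phi=O(1/\rho)$ and $k+1\ge7$. On this bounce we thus have $w_{k+1}=\langle t^{k+1}/(k+1)!\rangle\le\langle t^k/k!\rangle\le w_k$.

*The bound $w_6\le3$.* Define $\eta(\theta)$ by $\theta=\sqrt5\sinh x$ with $x=\eta/\sqrt5$, and let

$$\gamma(\eta)=\cosh^3\eta-3\cosh\eta+2,\qquad\text{so that}\quad\gamma'(\eta)=3\sinh^3\eta .$$

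We claim that $\gamma(\eta)\ge\frac{75}4\sinh^4x\cosh^2x$. Both sides begin at order $\eta^4$. For $j\ge2$ their coefficients of $\eta^{2j}/(2j)!$ are

$$\tfrac14(9^j-9)\qquad\text{and}\qquad\tfrac38\left(\tfrac45\right)^{j-2}(9^j-2\cdot4^j-1).$$

These agree for $j=2,3$. The first is larger for $j\ge4$, since $\frac38\cdot\frac{16}{25}<\frac14$. As $\eta_\theta\equiv d\eta/d\theta=1/\cosh x$, the claim gives

$$\frac{t^6}{6!}=\frac{81}{80}\theta^6\le\frac{27}4\,\gamma(\eta)\,(1-\eta_\theta^2).\tag{3.6}$$

Consider any bounce of $V=-t^6/6!$. By (3.5), $\rho^6U$ exceeds a positive constant at large $s$. Since $\dot U=-3H\dot\phi^2\le0$, we have $U>0$ everywhere. We can therefore write $\dot\rho=\cosh\zeta$, and for $s>0$

$$-\dot U=\sqrt{3U}\,\coth\zeta\;\dot\phi^2.\tag{3.7}$$

From (2.2),

$$\frac{d}{ds}\frac{3\gamma(\zeta)}{U}=-\rho^3V+\frac{3\dot U}{U^2}\,\frac{(\dot\rho-1)^2}{\dot\rho}.$$

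The quantity differentiated equals $\rho^2(\dot\rho-1)(\dot\rho+2)/(\dot\rho+1)$, which vanishes at both ends. This yields the form of the action found in [10],

$$W=3\int\frac{-\dot U}{U^2}\,\frac{(\dot\rho-1)^2}{\dot\rho}\,ds.\tag{3.8}$$

Now follow $F=\gamma(\eta)/U$ along the bounce. At the centre $U=-V$, so $F\ge4/27$ by (3.6). At large $s$ the bound $\phi=O(1/\rho)$ and the field equation show that $\rho^3\dot\phi$ is bounded. Hence $\phi=O(\rho^{-2})$ and $F=O(\rho^{-2})$. There is thus a final interval on which $F\le4/27$, and across which $F$ passes from $4/27$ to $0$.

On that interval (3.6) gives $\frac12\dot\phi^2=U+V\ge U\eta_\theta^2$. Using (3.7),

$$|\dot\eta|\le\sqrt{\tfrac23}\,\eta_\theta|\dot\phi|\le\frac{\dot\phi^2}{\sqrt{3U}}=\frac{-\dot U}{3U}\tanh\zeta .$$

Consequently

$$-\dot F\le\frac{-\dot U}{U^2}\left[\sinh^3\eta\,\tanh\zeta-\gamma(\eta)\right]\le\frac{-\dot U}{U^2}\,\frac{(\dot\rho-1)^2}{\dot\rho},$$

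because the bracket is largest at $\eta=\zeta$. Comparison with (3.8) gives $W\ge4/9$ for every bounce. For the least action bounce, $w_6=4/(3W)\le3$.

*The limit.* Take any trial configuration with $K=1$. Put $J=r^4e^t$ and $q=rJ'/J=4+rt'$, where primes now denote $d/dr$. The condition $(n,u)\in\mathcal D$ gives

$$(q-4)^2+(6n-4)^2\le16 .$$

Thus $q\ge0$, so $J$ is nondecreasing, and $6n\le4+\sqrt{8q}$. For any $\delta>0$ we have $\sqrt{8q}\le4\delta+q/(2\delta)$. Substituting $4=q-rt'$ gives

$$6n\le(1+\delta)(-rt')+C_\delta\,q,\qquad C_\delta=1+\delta+\frac1{2\delta}.$$

Let $P_k(t)=t^ke^{-t}/k!$ and $Q_k(t)=\int_t^\infty P_k\in[0,1]$. For any $r_0>0$,

$$6\int_0^{r_0}\frac{t^k}{k!}\,nr^3dr\le(1+\delta)\int J\,dQ_k+C_\delta\int P_k\,dJ\le J(r_0)\left(1+\delta+C_\delta\max P_k\right).$$

In the last step we integrated the first term by parts and used $dJ\ge0$. By (2.8), $J(r_0)\le2(1+2r_0^2)^2$, and $\max P_k\to0$ by Stirling's formula. Since $t\le\sqrt6/r$, the integral over $r>r_0$ tends to zero as $k\to\infty$, uniformly in the configuration. Hence

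$$\limsup_{k\to\infty}w_k\le\tfrac{16}9(1+\delta)(1+2r_0^2)^2 .$$

Letting $\delta,r_0\to0$ completes the proof. ∎

We also need the quartic term. Every bounce obeys

$$\left\langle\tfrac14\phi^4\right\rangle\le1 .\tag{3.9}$$

This is a form of the known statement that gravity raises the action [11], and it follows quickly from (2.6). Let $R^4=4\int_0^rn\bar r^3d\bar r$, so that $R$ is the flat radius enclosing the same volume. The choice $Z=(R/r)^6$, $p=Zu/n$ gives

$$r\ell\ge\frac12R^3R'\left(\frac{d\phi}{dR}\right)^2+3RR'\left(\frac{R^4}{r^4}-1\right)^2+\left(\frac{R^6}{r^4}+2r^2-3R^2\right)'.$$

The last bracket is nonnegative and vanishes at $r=0$. So $\phi(R)$, viewed as a function on flat $\mathbb R^4$, has $\int|\nabla\phi|^2\le4\pi^2K$. The sharp Sobolev inequality [16], $\int\phi^4\le\frac3{32\pi^2}\left(\int|\nabla\phi|^2\right)^2$ for functions vanishing at infinity, gives (3.9).

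### 3.3 The Standard Model with a tower of operators

We neglect the electroweak scale and extend the potential of [3,4] to any finite order:

$$V=\frac{\lambda(\phi)}4\phi^4+\sum_{k=6,8,\dots}\frac{\lambda_k}{k!}\frac{\phi^k}{M^{k-4}},\qquad\epsilon\equiv\frac{M_P^2}{6M^2}.\tag{3.10}$$

All couplings may run smoothly with the field. We take them to be frozen at very large field, with $\lambda\ge0$ near the origin, so that $V$ is admissible. The operator multiplying $\lambda_k$ equals $\frac1{36}\epsilon^{k/2-2}\,t^k/k!$.

Suppose two admissible potentials satisfy

$$V_1\ge V_2-\frac{a_4}4\phi^4-\sum_k\frac{a_k}{k!}\frac{\phi^k}{M^{k-4}},\qquad a_4,a_k\ge0 .$$

If $V_1$ has a bounce, we apply $\langle\cdot\rangle$ on its least action bounce and use (2.4), (3.3) and (3.9). This gives

$$\Lambda[V_1]\le\Lambda[V_2]+a_4+\frac1{12}\sum_ka_k\,\epsilon^{k/2-2}.\tag{3.11}$$

If $V_1$ has no bounce, (3.11) is trivial. In the other direction, for constant $\lambda_k$, (3.4) gives

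$$\Lambda[V]\ge\Lambda_0-\frac1{36}\sum_km_k\lambda_k\,\epsilon^{k/2-2},\qquad\Lambda_0=-\frac38\int_0^\infty\frac{\lambda(\sqrt{3/2}\,\theta)\,\theta^4}{\sinh^3\theta}\,d\theta.\tag{3.12}$$

For numerical statements we assume $\lambda\ge-0.015$ and $\Lambda_0\ge0$. The second assumption says that $\lambda$ is nonpositive on average around the Planck scale. Both describe the running used in [3,6], where $\lambda$ levels off near $-0.014$ or $-0.013$.

As in [3,4], we estimate the lifetime by $\tau/T_U=e^B/(\mu T_U)^4$, with $\mu$ the scale of the bounce. Since $4\ln(M_PT_U)\simeq553$, we call the vacuum long-lived if $B\ge560$. This corresponds to $\Lambda\le\Lambda_*\simeq0.047$. A factor of ten in $\mu$ moves the threshold on $B$ by about $9$.

For $M\ge M_P$ and $\lambda_k(\phi)\ge-a$, inequality (3.11) with $V_2=0$ gives

$$\Lambda\le0.015+\frac a{60}.\tag{3.13}$$

For $a=1$ this means $B>830$, whatever the signs of the couplings and the length of the tower. The vacuum remains long-lived for $a\le1.9$, which leaves room for running. In particular, the whole square $|\lambda_6|,|\lambda_8|\le1$ of constant couplings mapped in [3] is long-lived once gravity is included. This includes the half with $\lambda_8<0$, where the flat space calculation gives rapid decay.

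Larger couplings do destabilise the vacuum. Take $M=M_P$ and only two operators, with constant $\lambda_6,\lambda_8\le0$. By (3.11) and (3.12), the boundary of the convex long-lived region lies between the lines

$$|\lambda_6|+\tfrac16|\lambda_8|=2.3\qquad\text{and}\qquad|\lambda_6|+0.15\,|\lambda_8|=5.2 .$$

We can also compare with the numerical results of [6]. That paper uses $\hat\lambda_6\phi^6/(6M^2)+\hat\lambda_8\phi^8/(8M^4)$ with $M^2=8\pi M_P^2$. For $\hat\lambda_6\le0\le\hat\lambda_8$ our bounds imply

$$0.043\,|\hat\lambda_6|-0.012\,\hat\lambda_8\le\Lambda\le0.015+0.067\,|\hat\lambda_6| .$$

They decide seven of the nine nonzero pairs in Table I of [6]. The five with $|\hat\lambda_6|\le0.45$ are long-lived, while $(-1.7,1.5)$ and $(-2.0,2.1)$ are short-lived. All seven verdicts agree with the lifetimes computed there.

## 4. The critical suppression scale

We can now say exactly how far $M$ may be lowered before control of the tower is lost.

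**Theorem 4.** *Fix $\lambda(\phi)\ge-a_4$ with $a_4\ge0$, and numbers $a_6,a_8,\ldots\ge0$. Put $\Sigma=\sum_{k\ge6}a_k\epsilon^{k/2-2}$. Over all finite towers (3.10) with $\lambda_k\ge-a_k$,*

$$\Lambda_0+\frac4{81}\Sigma\ \le\ \sup\Lambda\ \le\ a_4+\frac1{12}\Sigma.\tag{4.1}$$

*Hence the actions of these towers are bounded away from zero if and only if $\Sigma<\infty$. For $a_k=a>0$, $k\ge6$, this condition is $M>M_P/\sqrt6$.*

The upper bound is (3.11). The lower bound is (3.12) for $\lambda_k=-a_k$, with $m_k>16/9$. ∎

The same number $\sqrt6$ is familiar from the positive energy theorem, where the potential $2\mathcal W'^2-3\mathcal W^2$ vanishes for $\mathcal W^2\propto e^{\sqrt6\phi}$ [17]. The factorials in (3.10) matter. If the operators are normalised by $1/k$ with coefficients of order one, $\Sigma$ diverges for every $M$.

Above the critical scale the operator expansion has a controlled error. Let $V_N$ be the potential truncated at even dimension $N$, and let the omitted couplings obey $|\lambda_k|\le a$. Applying (3.11) in both directions gives

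$$\left|\Lambda[V]-\Lambda[V_N]\right|\le\frac{a\,\epsilon^{N/2-1}}{12\,(1-\epsilon)}.\tag{4.2}$$

This holds for any Higgs and top masses for which the potential is admissible, and for any retained couplings. It holds even if the omitted terms create a new dominant bounce or make the potential unbounded from below.

For $M=M_P$, $a=1$ and $N=8$, the right hand side is $1/2160$. All higher operators together therefore change the action on the metastability boundary by at most about one per cent.

With the numerical assumptions of Section 3.3, (4.1) also locates the scale at which couplings $|\lambda_k|\le1$ become dangerous. For $M\ge0.78\,M_P$ every such tower is long-lived. For $M\le0.58\,M_P$ a sufficiently long tower with $\lambda_k=-1$ is short-lived.

## 5. Summary

We have shown that the inverse Coleman–De Luccia action of a Minkowski vacuum is a supremum of linear functionals of the potential. The long-lived region is therefore convex in any number of couplings, and the effects of separate operators on $1/B$ at most add. The weights of all Higgs operators lie between $16/9$ and $3$ and decrease to $16/9$. This gives the sharp critical scale $M_P/\sqrt6$ and an explicit truncation error. In the normalisation of [3,4], Planck suppressed couplings of magnitude at most one cannot bring the action below $830$ when $\lambda\ge-0.015$.

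These results concern the exponent of the decay rate for regular $O(4)$ bounces of a two-derivative action. We have not computed the prefactor or treated less symmetric configurations. Higher derivative and higher curvature operators are not included, and they may matter when the bounce reaches Planckian fields. The exact values of $w_k$ at finite $k$ remain undetermined.
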